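# A short counting proof of the no-go theorem for derandomized parallel repetition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moshkovitz, Ramnarayan and Yuen proved that a fortified game on an expander has no robust embedding into a randomness-efficient parallel repetition of itself. We prove their theorem by a single count. The proof uses the inequality $\min(z,ab)\le\min(z,a)\min(z,b)$ for nonnegative integers, and a cyclic deal of a sorted deck of cards into $z$ hands. It also gives a stronger statement. For size blowup $z$, fortification is needed only at scale $1/(2z)$, rather than $1/(16z\log^2 z)$, and the order $1/z$ is optimal.

## 1. Definitions and the known theorem

Parallel repetition reduces the value of a two-prover game exponentially [Raz98], but $k$ repetitions raise its size to the $k$-th power. Feige and Kilian [FK95] proved a barrier to avoiding this blowup for games of small degree. Moshkovitz, Ramnarayan and Yuen [MRY16] proved a barrier with no small-degree assumption, using Moshkovitz's notion of fortification [Mos14]. We recall their setting.

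**Games.** A game $G$ consists of a bipartite multigraph $(X,Y,E)$ with $E\neq\emptyset$, a finite alphabet $\Sigma$, and a constraint $\pi_e\subseteq\Sigma^2$ for each edge $e$. A strategy labels the vertices by elements of $\Sigma$. The value $\mathrm{val}(G)$ is the largest fraction of edges whose constraints a strategy satisfies. The size of $G$ is $|G|=|E|$.

Parallel edges count as distinct edges. From the hypothesis "$G$ has at most $t$ parallel edges" we use only that deleting at most $t$ edges leaves a simple graph.

For $F\subseteq E$, $S\subseteq X$ and $T\subseteq Y$, let $F(S,T)$ be the number of edges of $F$ between $S$ and $T$. The rectangle $S\times T$ is *$\delta$-large* if $|S|\ge\delta|X|$ and $|T|\ge\delta|Y|$. The game is *$(\delta,\varepsilon)$-fortified* if, in every $\delta$-large rectangle $S\times T$, every strategy satisfies at most $(\mathrm{val}(G)+\varepsilon)\,E(S,T)$ edges. Write
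$$\rho=\frac{|E|}{|X||Y|}$$
for the edge density.

**Repeated games.** A repeated game $H\subseteq G^k$ has vertex sets $X^k$ and $Y^k$, alphabet $\Sigma^k$, and a nonempty edge set $E_H\subseteq E^k$. Endpoints and constraints are taken coordinatewise. Its *blowup* is $z=|H|/|G|$.

The game $H$ has *uniform marginals* if each coordinate of a uniformly random edge of $H$ is uniform in $E$. Equivalently, for each $j$, every edge of $G$ is the $j$-th coordinate of exactly $z$ edges of $H$. In particular, $z$ is then a positive integer.

A *repetition scheme* $\mathcal S$ assigns a repeated game $\mathcal S(G)\subseteq G^k$ to each game $G$. Its size blowup $\Phi(n)$ is the maximum of $|\mathcal S(G)|/|G|$ over games of size $n$ with alphabet $\Sigma$.

**Robust embeddings.** Given a strategy for $H$ and a set $C\subseteq[k]$, let $W_C$ be the set of edges of $H$ on which the strategy wins every coordinate in $C$.

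The game $G$ has a *$(\gamma,\eta)$-robust embedding into a coordinate of $H$* if, for every strategy for $H$ and every $C\subsetneq[k]$, there are a coordinate $i\notin C$ and maps $f:X\to X^k$, $g:Y\to Y^k$ with these two properties:

- $f(x)_i=x$ and $g(y)_i=y$ for all $x$ and $y$.
- If $|W_C|\ge\gamma(|C|)\,|E_H|$, then for at least $(1-\eta)|E|$ edges $xy$ of $G$, an edge of $W_C$ joins $f(x)$ to $g(y)$.

We take $k\ge2$ and $C\ne[k]$ so that a coordinate $i\notin C$ exists. The proof uses only $C=\{1\}$, so in inequalities $\gamma$ stands for $\gamma(1)$. Logarithms are to base 2.

**Theorem 1** ([MRY16, Theorem 4.1]). *Let $\mathcal S$ be a repetition scheme with uniform marginals and size blowup $\Phi(n)\le O(n^{0.49})$. Let $\varepsilon\in(0,1/23)$ and $\delta\le(16\,\Phi(n)\log^2\Phi(n))^{-1}$. Let $G$ be a game of size $n$ such that:*

1. *its graph is $d$-regular and has at most $\varepsilon|E|$ parallel edges;*
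2. *every $\delta$-large rectangle satisfies $\left|\frac{E(S,T)}{|S||T|}-\frac d{|Y|}\right|\le\varepsilon\frac d{|Y|}$;*
3. *$\mathrm{val}(G)\le1-20\varepsilon$;*
4. *$G$ is $(\delta,\varepsilon)$-fortified.*

*Then, whenever $\gamma\le\mathrm{val}(G)$ and $\varepsilon<(1-\gamma)/23$, there is no $(\gamma,\varepsilon)$-robust embedding of $G$ into a coordinate of $\mathcal S(G)$.*

This result is also the subject of the thesis [Ram16]. The only earlier proof I know is that of [MRY16, Appendix A]. It projects the embedded copy of $G$ to a winning coordinate and extracts one nearly satisfied rectangle, in four stages:

1. Delete the vertices in large fibres of the projection, and bound the number of edges lost (Lemma A.3).
2. Bucket the remaining fibres dyadically by size, and select a good pair of buckets (Lemma A.4). This causes the $\log^2$ factor.
3. Cover those buckets by transversals of the fibres, and select a good pair of transversals (Lemma A.5).
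4. Use expansion from both sides to compare the selected rectangle with its projection.

Throughout, that proof tracks the distance between the embedded edge set and its winning part.

## 2. What is new

We give a short, self-contained proof of the following stronger statement.

**Theorem 2.** *Let $H\subseteq G^k$ have uniform marginals and blowup $z$. Let $\varepsilon\ge0$, and suppose that $\delta\le1/(2z)$ or $z=1$. Assume that:*

- *(a) $G$ has at most $\varepsilon|E|$ parallel edges;*
- *(b) $E(S,T)\le(1+\varepsilon)\rho|S||T|$ for every $\delta$-large rectangle;*
- *(c) $G$ is $(\delta,\varepsilon)$-fortified.*

*If $G$ has a $(\gamma,\eta)$-robust embedding into a coordinate of $H$ with $\gamma\le\mathrm{val}(G)$, then*
$$\eta\ \ge\ 1-\mathrm{val}(G)-3\varepsilon .$$

**Theorem 2 implies Theorem 1.** Take $H=\mathcal S(G)$. Regularity gives $\rho=d/|Y|$, so (a), (b) and (c) hold. Either $z=1$, or $2\le z\le\Phi(n)$ and hence $\delta\le1/(16z)$. By Theorem 2 and condition 3, any $(\gamma,\eta)$-robust embedding with $\gamma\le\mathrm{val}(G)$ has $\eta\ge17\varepsilon>\varepsilon$. ∎

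The proof of Theorem 2 bounds the number of successfully embedded edges directly. It deletes no vertices, forms no buckets and selects no rectangle, so there are no intermediate errors to track. It does not need regularity, the lower bound in condition 2, the bound $O(n^{0.49})$, or the $\log^2$ factor.

**Credit.** The opening move is from [MRY16]: play optimally in one coordinate and consider the fibres of the projection to it. So is the plan of applying fortification in that coordinate. Their Lemma A.5 also uses a cyclic labelling, separately within each fibre of a bucket.

Lemma 3 below is a discrete relative of the decomposition of a high min-entropy distribution into flat ones [CG88], and of McNaughton's wrap-around rule [McN59]. A weighted view of fortification appears in [BVY16]. The new step is the count in (2) and (3) below. No result from these papers is used.

## 3. The proof

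**Lemma 3 (dealing).** *Let $z\ge1$ be an integer, and let $(a_u)_{u\in X}$ be nonnegative integers with sum $|X|$. There are sets $S_1,\dots,S_z\subseteq X$, each of size at least $\lfloor|X|/z\rfloor$, such that $\sum_i|S_i|=|X|$ and each $u$ lies in at least $\min(z,a_u)$ of them.*

*Proof.* Make a deck of $|X|$ cards, with $a_u$ cards labelled $u$ and equal labels consecutive. Deal it cyclically into $z$ hands. Every hand receives at least $\lfloor|X|/z\rfloor$ cards, and the label $u$ reaches $\min(z,a_u)$ hands. Let $S_i$ be the set of labels in hand $i$, enlarged arbitrarily within $X$ until its size equals the number of cards in that hand. ∎

**Proof of Theorem 2.** Fix an optimal strategy for $G$, and let $A\subseteq E$ be the set of edges it satisfies. Play this strategy in every coordinate of $H$. Then $W=W_{\{1\}}$ consists of the edges of $H$ whose first coordinate lies in $A$. By uniform marginals, $|W|/|E_H|=\mathrm{val}(G)\ge\gamma$.

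Let $f,g$ be the maps that the robust embedding provides for $C=\{1\}$. They are injective, since each copies its argument into a coordinate. Let $P$ be the set of pairs $(x,y)\in X\times Y$ such that an edge of $W$ joins $f(x)$ to $g(y)$. Robustness and (a) give
$$|P|\ge(1-\eta-\varepsilon)|E|. \tag{1}$$
It remains to bound $|P|$ from above.

*Step 1: count.* For $u\in X$ and $v\in Y$, put
$$a_u=|\{x:f(x)_1=u\}|,\qquad b_v=|\{y:g(y)_1=v\}|.$$
For each $(x,y)\in P$, choose an edge of $W$ joining $f(x)$ to $g(y)$. Charge the pair to the first coordinate of that edge, which is an edge of $A$ joining $f(x)_1$ to $g(y)_1$.

An edge $uv\in A$ is charged at most $a_ub_v$ times, by the definition of $a_u$ and $b_v$. It is also charged at most $z$ times: it is the first coordinate of only $z$ edges of $H$, and by injectivity distinct pairs choose distinct edges of $H$. Summing over the edges of $A$,
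$$|P|\ \le\ \sum_{uv\in A}\min(z,a_ub_v)\ \le\ \sum_{uv\in A}\min(z,a_u)\,\min(z,b_v). \tag{2}$$
The second inequality holds term by term. If $a_ub_v=0$ or $a_u,b_v\le z$, the right-hand term equals $a_ub_v$. Otherwise, one of its factors is $z$ and the other is at least $1$.

*Step 2: deal.* Apply Lemma 3 to $(a_u)$ and to $(b_v)$, obtaining $S_1,\dots,S_z\subseteq X$ and $T_1,\dots,T_z\subseteq Y$. An edge $uv$ lies in at least $\min(z,a_u)\min(z,b_v)$ of the rectangles $S_i\times T_j$. So (2) gives
$$|P|\ \le\ \sum_{i,j}A(S_i,T_j). \tag{3}$$

*Step 3: apply fortification.* Each of these rectangles satisfies
$$A(S_i,T_j)\ \le\ (\mathrm{val}(G)+2\varepsilon)\,\rho\,|S_i||T_j|. \tag{4}$$
This is immediate if $S_i$ or $T_j$ is empty. It is also immediate if $z=1$, when the rectangle is $X\times Y$. Otherwise the rectangle is $\delta$-large, because $\delta\le1/(2z)$ and $\max(1,\lfloor t\rfloor)\ge t/2$ for all $t\ge0$. Then (c) and (b) give
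$$A(S_i,T_j)\le\min\bigl(1,\mathrm{val}(G)+\varepsilon\bigr)\,(1+\varepsilon)\,\rho\,|S_i||T_j|,$$
which implies (4).

Finally, $\sum_{i,j}\rho|S_i||T_j|=\rho|X||Y|=|E|$. Combining (1), (3) and (4),
$$(1-\eta-\varepsilon)|E|\ \le\ |P|\ \le\ (\mathrm{val}(G)+2\varepsilon)|E|.$$
Hence $\eta\ge1-\mathrm{val}(G)-3\varepsilon$. ∎

## 4. Sharpness

The following examples are not needed for the proof. They show that neither bound in Theorem 2 can be improved much.

**The bound on $\eta$ is optimal up to $3\varepsilon$.** For any $G$, let $H$ consist of the diagonal edges $(e,\dots,e)$, so that $z=1$. Take $f(x)=(x,\dots,x)$ and $g(y)=(y,\dots,y)$. For every strategy and every $C$, these maps send at least a $|W_C|/|E_H|$ fraction of $E$ into $W_C$. This is a $(\gamma,\eta)$-robust embedding with $\gamma\equiv\mathrm{val}(G)$ and $\eta=1-\mathrm{val}(G)$.

**For fixed $\varepsilon$, the scale $1/(2z)$ is optimal up to a constant factor.**

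**Proposition 4.** *Let $\varepsilon\in(0,1/23)$, and let $z\ge1/\varepsilon$ be an integer. There are arbitrarily large games $G$ that satisfy conditions 1–4 of Theorem 1 with $\delta=1/(\varepsilon z)$ and have the following property. For some $H\subseteq G^2$ with uniform marginals and blowup $z$, the game $G$ has a $(\gamma,0)$-robust embedding into a coordinate of $H$ for every $\gamma$.*

*Proof.* For any $m\ge1$, take the complete bipartite graph whose sides $X$ and $Y$ are copies of $[z]\times[m]$. An edge $xy$ accepts all answers if $x\in\{1\}\times[m]$, and accepts none otherwise.

Conditions 1 and 2 are immediate. Condition 3 holds because $\mathrm{val}(G)=1/z\le\varepsilon\le1-20\varepsilon$. A $\delta$-large rectangle has $|S|\ge m/\varepsilon$, so at most a fraction $m/|S|\le\varepsilon$ of its edges can be satisfied. This gives condition 4.

Let $H$ join $((a,t),(a',t))\in X^2$ to $(y,y)\in Y^2$, for all $a,a'\in[z]$, $t\in[m]$ and $y\in Y$. Each edge of $G$ occurs exactly $z$ times in each coordinate.

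For $C=\emptyset$ or $C=\{1\}$, take
$$i=2,\qquad f(a,t)=((1,t),(a,t)),\qquad g(y)=(y,y).$$
Whatever the strategy, every edge of $G$ is sent into $W_C$. For $C=\{2\}$, exchange the two coordinates. ∎
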